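# On the Pre-Log of Noncoherent Frequency-Selective Block-Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The high-SNR capacity of a Rayleigh-fading channel with $L$ taps is studied, where the taps are redrawn every $T$ channel uses and neither terminal observes them. Training achieves the pre-log $1-L/T$. It is shown that, with one antenna at each terminal, this is optimal if and only if $2L\le T+1$. For longer channels, inputs that obey a linear recurrence do strictly better, and the pre-log is positive for every $L$. It is further shown that the pre-log is asymptotic to $2(T-1)/L$ as $L/T$ tends to infinity, irrespective of the numbers of transmit and receive antennas.

## I. Introduction

A *frequency-selective* fading channel delivers to the receiver a weighted sum of $L$ consecutive inputs. In the *block-fading* model, the weights, or taps, stay fixed for $T$ channel uses and are then replaced by independent ones. We consider the *noncoherent* setting, in which only the law of the taps is known. Our subject is the *pre-log*, the limiting ratio of capacity to the logarithm of the signal-to-noise ratio (SNR).

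For a single tap and a single antenna the pre-log is $1-1/T$; see [1], [2]. Liang and Veeravalli [3] determined the pre-log of correlated block fading, which describes a multipath channel once a cyclic prefix has been imposed. A prefix is only one way to use the channel, however, and it consumes $L-1$ symbols per block. Vikalo, Hassibi, Hochwald, and Kailath [4] studied training over the frequency-selective channel. With optimized powers they found the best training length to be $L$, which corresponds to the pre-log $1-L/T$. Kannu and Schniter [5] obtained a related lower bound for doubly selective channels. Durisi and Bölcskei [6, Sec. IV] list the tightness of the known lower bound for the frequency-selective channel as an open problem. For stationary taps of finite entropy rate, Koch and Lapidoth [7] showed that capacity grows at most double-logarithmically. One might expect a vanishing pre-log under block fading too when $L\ge T$, since a block then has no more outputs than unknown taps.

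In this paper we prove two results. First, we settle the tightness question: the training pre-log is optimal exactly when $2L\le T+1$. Second, we determine the behavior for long channels. The pre-log never vanishes, and it is asymptotic to $2(T-1)/L$ for any numbers of antennas. For intermediate $L$ we obtain bounds, but not the exact value.

Our schemes use the fact that a linear recurrence obeyed by the input is also obeyed by the noiseless output, whatever the taps are. The receiver finds the recurrence by Prony's method. The closest earlier scheme that we know is that of Walk, Jung, and Hassibi [8], who place information in the zeros of a packet's $z$-transform. For long channels we also give successive symbols different exponents of the SNR. Separating signals in this way is a familiar device in noncoherent communication [7], [9], [10].

Section II gives the model and Section III defines the pre-log. Section IV states the results. Section V collects tools, Sections VI–IX contain the proofs, and Section X concludes.

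## II. Channel Model

Let $T\ge2$ and $L\ge1$. With $n_t$ transmit and $n_r$ receive antennas, the output at time $k\ge1$ is

$$Y_k=\sum_{\ell=0}^{L-1}H_{\lceil k/T\rceil,\ell}\,x_{k-\ell}+Z_k,\tag{1}$$

where $x_k\in\mathbb C^{n_t}$ and $x_k=0$ for $k\le0$. The entries of the $n_r\times n_t$ matrices $H_{b,\ell}$ and of the vectors $Z_k$ are i.i.d. $\mathcal{CN}(0,1)$ and independent of the input. No guard interval or prefix is imposed. We call the channel *single-antenna* if $n_t=n_r=1$.

The outputs of block $b$ depend on the inputs in its *window*

$$\mathcal W_b=\{(b-1)T-L+2,\dots,bT\}.$$

A window has $T+L-1$ positions, and consecutive windows share $L-1$ of them.

For $w\in\mathbb C^n$, let $\mathsf A_s(w)$ be the $s\times(n-s+1)$ Hankel matrix with entries $w_{i+j-1}$. In the single-antenna case, the output vector of block $b$ is

$$\mathbf Y_b=\mathsf A_T(x_{\mathcal W_b})\,\mathbf G_b+\mathbf Z_b,\tag{2}$$

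where $\mathbf G_b$ has entries $G_{b,j}=H_{b,L-1-j}$, $0\le j<L$.

## III. Channel Capacity and Pre-Log

The capacity at SNR $\rho$, in nats per channel use, is

$$C(\rho)=\lim_{n\to\infty}\frac1{nT}\sup I\big(X_1^{nT};Y_1^{nT}\big),$$

where the supremum is over input laws with $\sum_k\mathsf E\|X_k\|^2\le nT\rho$. Inserting $\lceil(L-1)/T\rceil$ idle blocks between segments of $n$ blocks makes the segments independent uses of one channel. Hence the limit exists and is the operational capacity.

We write $\Pi$ for the pre-log, with the following convention. An upper bound on $\Pi$ bounds $\limsup_{\rho\to\infty}C(\rho)/\log\rho$, and a lower bound bounds the corresponding $\liminf$. All our lower bounds use inputs with $\|X_k\|^2\le\rho$, so the results also hold under a peak constraint.

The output blocks are conditionally independent given the input. For any partition of the blocks into groups, we therefore have

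$$I(X;Y)\le\sum_{\text{groups}}I(X;Y_{\text{group}}).\tag{3}$$

## IV. Main Results

Throughout, let

$$M\triangleq\lfloor T/2\rfloor,\qquad\Delta\triangleq L/T .$$

**Theorem 1 (Upper bound).** *For the single-antenna channel,*

$$\Pi\le\frac{\max\{T-L,\,M\}}{T}.$$

*Proof:* See Section VI.

**Theorem 2 (Lower bound).** *Let $L\le T$. Suppose that $q=0$, or that $q$ is a positive integer, $M\le L-1$, and $(q-1)(L-1)<qM$. Then*

$$\Pi\ge\frac{qM+T-L}{(q+1)T}.\tag{4}$$

*Proof:* See Section VII.

The choice $q=0$ gives the known value $1-L/T$. When $L=M+1$, every $q$ is allowed. When $L\ge M+2$, the largest allowed value is $q=\lceil M/(L-1-M)\rceil$.

**Corollary 1.** *For the single-antenna channel with $L\le M+1$,*

$$\Pi=\frac{\max\{T-L,\,M\}}{T}.$$

*If $M+2\le L\le T$ and $L=(\frac12+\delta)T$, then*

$$\frac MT-2\delta^2\le\Pi\le\frac MT .$$

*Proof:* For the first claim, use $q=0$ if $L\le M$, and use $q=0$ and $q\to\infty$ if $L=M+1$. For the second, the largest allowed $q$ satisfies $q+1\ge(L-1)/(L-1-M)$. The right side of (4) therefore falls short of $M/T$ by at most

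$$\frac{(M+L-T)(L-1-M)}{(L-1)T}\le2\delta^2.\qquad∎$$

Thus the pre-log falls linearly until the channel fills half a block, and then it levels off. The following values are for $T=100$.

| $L$ | $1-L/T$ | Theorem 2 | Theorem 1 |
|---|---|---|---|
| 40 | 0.60 | 0.60 | 0.60 |
| 51 | 0.49 | 0.50 | 0.50 |
| 60 | 0.40 | 0.485 | 0.50 |
| 75 | 0.25 | 0.437 | 0.50 |
| 100 | 0 | 0.333 | 0.50 |

The next two theorems concern long channels and hold for all $n_t$ and $n_r$.

**Theorem 3 (Upper bound for long channels).** *If $L>T$, then*

$$\Pi\le\frac{2(T-1)}{L}\cdot\frac{\sqrt\Delta+1}{\sqrt\Delta-1}.$$

*Proof:* See Section VIII.

**Theorem 4 (Lower bound for long channels).** *For every $L$ and every integer $p\ge2$,*

$$\Pi\ge\frac{p-1}{p+1}\cdot\frac{2(T-1)}{L+(p^2+p+1)T}.$$

*Proof:* See Section IX.

**Corollary 2.** *For the single-antenna channel, $\Pi=\max\{1-L/T,0\}$ if and only if $2L\le T+1$.*

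*Proof:* If $2L\le T+1$, then $L\le M+1$ and $T-L\ge M$, so Corollary 1 applies. If $2L\ge T+2$ and $L\le T$, then $T-L<M\le L-1$, and (4) with $q=1$ exceeds $1-L/T$. If $L>T$, then $\Pi>0$ by Theorem 4. ∎

Taking $p=\lceil\Delta^{1/3}\rceil$ in Theorem 4 and comparing with Theorem 3 gives the asymptotic behavior.

**Corollary 3.** *As $\Delta\to\infty$,*

$$\Pi=\frac{2(T-1)}{L}\Big(1+O\big(\Delta^{-1/3}\big)\Big),$$

*where the implied constant does not depend on $T$, $n_t$, or $n_r$.*

To first order, one antenna at each terminal is therefore as good as any fixed number. The proofs also apply to taps with any nonsingular covariance matrix, and in particular to any power-delay profile with $L$ positive entries. Such a change alters the output covariances only by bounded factors.

## V. Preliminaries

From here on, implied constants may depend on $T$, $L$, $n_t$, $n_r$, and the parameters of a scheme. They do not depend on $\rho$ or on the input. For nonnegative numbers or positive semidefinite matrices, $A\lesssim B$ means $A\le cB$ for such a constant $c$. We write $A\approx B$ if $A\lesssim B$ and $B\lesssim A$.

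### A. Hankel matrices

Let $\sigma_t(\cdot)$ denote the $t$-th largest singular value.

**Lemma 1.** *If both $\mathsf A_s(w)$ and $\mathsf A_{s'}(w)$ have at least $t$ rows and $t$ columns, then $\sigma_t(\mathsf A_s(w))\approx\sigma_t(\mathsf A_{s'}(w))$, with constants depending only on the length of $w$.*

*Proof:* The $t\times t$ minors of the two matrices, viewed as polynomials in $w$, generate the same ideal. This is a lemma of Gruson and Peskine [11, Lemme 2.3]; see also [12, Cor. 2.2(b)]. All these minors are homogeneous of degree $t$, so each minor of one matrix is a fixed linear combination of minors of the other.

The Euclidean norm of the vector of $t\times t$ minors is comparable to $\sigma_1\cdots\sigma_t$. These products are therefore comparable for the two matrices, and the same holds for $t-1$. Dividing proves the claim. If the products for $t-1$ vanish, then both singular values are zero. ∎

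### B. Linear prediction

Let $K$ be a positive definite $s\times s$ matrix, and let $K^\circ$ be its leading $(s-1)\times(s-1)$ block. Let $a(K)$ minimize $a^*Ka$ among vectors with last entry $1$. The minimum is

$$e(K)=\det K/\det K^\circ,$$

where the empty determinant is $1$. Every $f\in\mathbb C^s$ can be written uniquely as $f=t\,a(K)+(g,0)$, and then

$$f^*Kf=|t|^2e(K)+g^*K^\circ g.\tag{5}$$

If $K\approx K'$, then their leading blocks, determinants, and values of $e$ are comparable.

For a scalar sequence $x$, define

$$K_s[i,j]\triangleq I_s+\mathsf A_s(x_i,\dots,x_j)\,\mathsf A_s(x_i,\dots,x_j)^*.$$

For a vector sequence, sum the second term over the antennas. If $[i,j]$ has fewer than $s$ positions, set $K_s[i,j]=I_s$.

The matrix $K_s[i,j]$ increases with the interval. Its leading block is $K_{s-1}[i,j-1]$ and its trailing block is $K_{s-1}[i+1,j]$. Given the input, the outputs of a block with window $[\alpha,\beta]$ are independent across the receive antennas, and each antenna's output is $\mathcal{CN}(0,K_T[\alpha,\beta])$.

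**Lemma 2.** *Let $r=\lceil T/2\rceil$ and $\lambda(v)=\log\det\big(I+\mathsf A_r(v)\mathsf A_r(v)^*\big)$. Every random vector $V\in\mathbb C^T$ satisfies*

$$h(V)\le2\,\mathsf E\lambda(V)+O\big(\log(2+\mathsf E\lambda(V))\big).$$

*Proof:* Form the matrices $K_s$ from $v$. Put $\lambda_j=\log\det K_{\lceil j/2\rceil}[1,j]$ and $\lambda_{-1}=\lambda_0=0$.

Fix $j$, and let $s=\lceil j/2\rceil$, $K=K_s[1,j-1]$, and $u=(v_{j-s+1},\dots,v_j)$. Then $K_s[1,j]=K+uu^*$. Also, $a(K)^*u=v_j-\mu_j$, where $\mu_j$ depends only on $v_1,\dots,v_{j-1}$. By the Cauchy–Schwarz inequality and $e(K)\ge1$,

$$\det K_s[1,j]=(1+u^*K^{-1}u)\det K\ \ge\ \big(e(K)+|v_j-\mu_j|^2\big)\det K^\circ\ \ge\ \big(1+|v_j-\mu_j|^2\big)e^{\lambda_{j-2}}.$$

Taking logarithms and summing over $j$ gives

$$\sum_{j=1}^T\log\big(1+|v_j-\mu_j|^2\big)\le\lambda_T+\lambda_{T-1}\le2\lambda(v).\tag{6}$$

The last step holds because the Hankel matrix defining $\lambda_{T-1}$ is a submatrix of the one defining $\lambda_T$.

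Now let $U$ be a complex random variable with $\mathsf E\log(1+|U|^2)=\eta$. Comparing its law with the density $\frac{\alpha}{\pi}(1+|u|^2)^{-1-\alpha}$, where $\alpha=1/(1+\eta)$, gives

$$h(U)\le\eta+\log\big(\pi e(1+\eta)\big).$$

Apply this to each term in $h(V)\le\sum_jh(V_j-\mu_j)$ and use (6). ∎

### C. From estimation to information

**Lemma 3.** *Let a transmitted parameter $a$ range over a compact subset of $\mathbb C^d$ with nonempty interior, and let $\delta=\rho^{-\alpha/2}$ with $\alpha>0$. Suppose the receiver has an estimate $\hat a$ with the following property. For every $\varepsilon>0$ there is a $c$ such that $\Pr(\|\hat a-a\|>c\delta)\le\varepsilon$ for all large $\rho$, uniformly over $a$ and over the other transmitted parameters. Then there is a law for $a$ under which*

$$I(a;Y)\ge d\alpha\log\rho-o(\log\rho).$$

*Proof:* Draw $a$ uniformly from a grid of spacing $\delta\log\rho$, which has $\approx(\delta\log\rho)^{-2d}$ points in the set. Rounding $\hat a$ to the grid fails with vanishing probability. Apply Fano's inequality. ∎

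## VI. Proof of Theorem 1

Fix a block and omit its index. Let $w$ be the input on its window, and put $P=1+\|w\|^2$ and $\sigma_i=\sigma_i(\mathsf A_T(w))$. Let

$$m=\min\{L-1,M\},$$

so that $m+1\le\min\{T,L\}$. Let $J$ be the least nonnegative integer with $2^J\ge\sigma_{m+1}$. Define

$$S=2^J,\qquad D=\sum_{i=1}^m\log\big(1+\sigma_i^2/S^2\big).$$

Both $S^2$ and $\sigma_1^2$ are $\lesssim P$, so

$$D\le m\log(P/S^2)+O(1).\tag{7}$$

Write $\epsilon$ for any term that is $O(\log(2+\mathsf E\log P))$. Since $J$ is a nonnegative integer of mean $O(1+\mathsf E\log P)$, we have $H(J)\le\epsilon$. Hence

$$I(w;\mathbf Y)\le h(\mathbf Y\mid J)-h(\mathbf Y\mid w)+\epsilon.\tag{8}$$

We bound the two entropies in turn. For $i\le m+1$ we have $S^2\le1+4\sigma_i^2$, and thus $1+\sigma_i^2\ge(S^2+\sigma_i^2)/5$. The output is conditionally Gaussian, so

$$h(\mathbf Y\mid w)\ge(m+1)\,\mathsf E\log S^2+\mathsf ED-O(1).\tag{9}$$

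Next, let $r=\lceil T/2\rceil$. By (2),

$$\mathsf A_r(\mathbf Y)=\mathsf A_r(w)\,\Theta+\mathsf A_r(\mathbf Z),$$

where $\Theta$ is a Toeplitz matrix whose nonzero entries are taps. Since $S\ge1$,

$$I+S^{-2}\mathsf A_r(\mathbf Y)\mathsf A_r(\mathbf Y)^*\lesssim\big(1+\|\mathbf G\|^2+\|\mathbf Z\|^2\big)\big(I+S^{-2}\mathsf A_r(w)\mathsf A_r(w)^*\big).$$

The matrix $\mathsf A_r(w)$ has $r$ rows and at least $r$ columns. By Lemma 1, its $i$-th singular value is $\lesssim\sigma_i$ for $i\le\min\{r,m+1\}$. Any singular value of index larger than $m$ is therefore $\lesssim S$. It follows that $\mathsf E\lambda(\mathbf Y/S)\le\mathsf ED+O(1)$, and Lemma 2 yields

$$h(\mathbf Y\mid J)\le T\,\mathsf E\log S^2+h(\mathbf Y/S)\le T\,\mathsf E\log S^2+2\,\mathsf ED+\epsilon.\tag{10}$$

Combining (7)–(10), and using $1\le S^2\lesssim P$, we obtain

$$\begin{aligned}I(w;\mathbf Y)&\le(T-m-1)\,\mathsf E\log S^2+m\,\mathsf E\log(P/S^2)+\epsilon\\&\le\max\{T-m-1,\,m\}\,\mathsf E\log P+\epsilon .\end{aligned}$$

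For either value of $m$, the maximum is at most $\max\{T-L,M\}$.

Each input lies in a bounded number of windows, so the average of $\mathsf EP$ over the blocks is $O(1+\rho)$. Inequality (3) and Jensen's inequality give

$$T\,C(\rho)\le\max\{T-L,M\}\log\rho+O(\log\log\rho).$$

This proves Theorem 1. ∎

## VII. Proof of Theorem 2

We use one antenna at each terminal and put $N=L-1$. Time is divided into frames of $q$ *recurrence blocks* followed by one *free block*. The first frame starts after one idle block. The recurrence blocks carry $M$ parameters each. The free block carries $T-L$ parameters and separates one run of recurrences from the next.

### A. The input on the recurrence blocks

Let $q\ge1$. Number the positions of the $b$-th window of the frame by $t=0,\dots,T+N-1$. On that window we send

$$x_t=c\sqrt\rho\sum_{i=1}^Mw_{b,i}\,z_{b,i}^{\,t},\qquad b=1,\dots,q.\tag{11}$$

The $z_{b,i}$ carry the information, and $c$ is a normalizing constant. The weights $w_{b,i}$ must make (11) consistent where windows overlap. Because $N<T$, only adjacent windows overlap, and the conditions are

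$$\sum_iw_{b,i}z_{b,i}^{T+t}=\sum_iw_{b+1,i}z_{b+1,i}^{\,t},\qquad0\le t<N,\quad1\le b<q.$$

Write this system as $\Phi(z)w=0$. It has $(q-1)N$ equations and $qM$ unknowns.

**Lemma 4.** *There are a product $\mathcal Z$ of $qM$ pairwise disjoint closed discs of positive radius and a continuous map $w:\mathcal Z\to\mathbb C^{qM}$ such that $\Phi(z)w(z)=0$ and no entry of $w(z)$ vanishes.*

*Proof:* The case $q=1$ is trivial, so let $q\ge2$. We first show that, for generic $z$, the matrix $\Phi(z)$ has full row rank after any one column is deleted.

A run of $k\le q-1$ consecutive overlaps has $kN$ rows. Each of these rows has nonzero entries in all columns of its two windows, so the run involves $(k+1)M$ columns. We have $kN<(k+1)M$, because

$$k(N-M)\le(q-1)(N-M)<M.$$

Different maximal runs involve disjoint sets of columns. By Hall's theorem, the rows can be matched to distinct columns along nonzero entries while avoiding the deleted column.

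Consider the square submatrix on the matched columns. The nonzero entries of column $(b,i)$ are, up to sign, powers of $z_{b,i}$ with distinct exponents from $\{0,\dots,N-1\}\cup\{T,\dots,T+N-1\}$. Different matchings thus contribute different monomials to the determinant. The determinant is therefore a nonzero polynomial in $z$.

Choose a point $z^0$ with distinct entries at which these finitely many determinants are all nonzero. Every column of $\Phi(z^0)$ lies in the span of the others. So no coordinate vanishes identically on the kernel, and the kernel contains a vector $w^0$ with no zero entry. Near $z^0$ the row rank stays full, and the orthogonal projection of $w^0$ onto $\ker\Phi(z)$ is continuous in $z$. Take this projection as $w(z)$ and choose the discs small enough. ∎

We let $z$ range over $\mathcal Z$ and choose $c$ so that $|x_t|^2\le\rho$.

### B. Decoding a recurrence block

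Put $G_b(z)=\sum_jG_{b,j}z^j$. After division by $c\sqrt\rho$, the noiseless outputs of block $b$ are

$$v_t=\sum_{i=1}^Mw_{b,i}\,G_b(z_{b,i})\,z_{b,i}^{\,t},\qquad0\le t<T.$$

They obey the recurrence whose characteristic polynomial is $\prod_i(\zeta-z_{b,i})$. Since $T\ge2M$, this gives $M$ linear equations for the $M$ unknown coefficients of that polynomial. The matrix of the system is $(v_{i+j})_{0\le i,j<M}$, with determinant

$$\prod_iw_{b,i}\,G_b(z_{b,i})\ \prod_{i<j}(z_{b,i}-z_{b,j})^2 .$$

Each $G_b(z_{b,i})$ is complex Gaussian with variance at least $1$. The other factors are bounded away from zero on $\mathcal Z$. Thus, outside an event of arbitrarily small probability, the taps, the noise, and the inverse of the matrix are bounded uniformly in $z$.

Solving the system with the noisy outputs then gives the coefficients to within $O(\rho^{-1/2})$. The map from roots to coefficients is bi-Lipschitz on a product of disjoint closed discs, so $z_b=(z_{b,1},\dots,z_{b,M})$ is recovered to the same accuracy. Choosing the $z_b$ independently as in Lemma 3 gives

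$$I(z_b;\mathbf Y_b)\ge M\log\rho-o(\log\rho).\tag{12}$$

### C. The free block

Number the times of the free block by $1,\dots,T$. The inputs at times $1,\dots,T-L+1$ belong to no other window. We send $\sqrt\rho\,\xi_1,\dots,\sqrt\rho\,\xi_{T-L+1}$ there, with the $\xi_i$ i.i.d. and uniform on the unit disc.

The remaining inputs in the window are fixed by the recurrence parameters of this frame and the next. When $q=0$ we set them to zero. Let $\mathbf z$ denote all recurrence parameters.

We bound the output entropy by a Jacobian and Bézout argument, as in [13]. Given $\mathbf z$ and $\xi_1$, the noiseless output divided by $\sqrt\rho$ is a polynomial map $f:\mathbb C^T\to\mathbb C^T$ of degree at most two in the variables

$$(H_0,\dots,H_{L-1},\xi_2,\dots,\xi_{T-L+1}).$$

In the Jacobian matrix, $\xi_1$ occurs exactly once in the column of each $H_\ell$, in row $\ell+1$, and nowhere else. Rows $L+1,\dots,T$ of the other columns form a triangular matrix with diagonal entries $H_{L-1}$. The Jacobian determinant is thus a polynomial in $\xi_1$ of degree $L$ with leading coefficient $\pm H_{L-1}^{T-L}$. Since $\xi_1$ is circularly symmetric, Jensen's formula gives

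$$\mathsf E\log|\det f'|\ge L\,\mathsf E\log|\xi_1|+(T-L)\,\mathsf E\log|H_{L-1}|.$$

The right side is a finite constant.

By Bézout's theorem, each value of $f$ has at most $2^T$ preimages with nonzero Jacobian determinant. The change-of-variables formula therefore yields

$$h(f\mid\mathbf z,\xi_1)\ge h(H_0,\dots,H_{L-1},\xi_2,\dots,\xi_{T-L+1})+2\,\mathsf E\log|\det f'|-T\log2\ge-O(1).$$

Conditioning on $\xi_1$ and on the noise gives $h(\mathbf Y\mid\mathbf z)\ge T\log\rho-O(1)$. The matrix in (2) has rank at most $L$, so $h(\mathbf Y\mid\mathbf z,\xi)\le L\log\rho+O(1)$. Hence

$$I(\xi;\mathbf Y\mid\mathbf z)\ge(T-L)\log\rho-O(1).\tag{13}$$

All parameters are independent. By the chain rule, each frame contributes at least $q$ terms (12) and one term (13) to $I(X;Y)$. A frame lasts $(q+1)T$ channel uses, and Theorem 2 follows. ∎

## VIII. Proof of Theorem 3

We give the receiver a description of the output covariances of a group of consecutive blocks. Once these are known up to bounded factors, the outputs carry only a bounded amount of further information. The task is to keep the description short.

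Fix a stretch of the input of bounded length. Let $P\ge4$ be the least power of two that is at least $4$ and at least $1+\sum_k\|x_k\|^2$, where the sum is over the stretch.

A *description* is a prefix-free string computed from the input. It begins with $P$, which takes $O(\log\log P)$ nats. A matrix $K$ is *known* if some $\hat K\approx K$ is a function of the string written so far. The *cost* of a step is the length that it adds, in nats, up to an additive $O(\log\log P)$. We use a bounded number of steps, so all implied constants remain bounded.

### A. Describing one matrix

**Lemma 5.** *Let $K$ be positive definite with $1\le e(K)\le P$, and suppose that $K^\circ$ is known.*

*(a) If a positive definite matrix $K_0\le K$ is known, then $K$ can be made known at cost*
$$\log\det K^\circ-\log\det K_0^\circ .$$

*(b) If $K=K_{s+1}[i,j]$ and $K'=K_s[i,j]$ is known, then $K$ can be made known at cost*
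$$s\big(\log e(K')-\log e(K)\big).$$

*Proof:* Let $B\approx K^\circ$ be the known matrix. First write down the power of two $\hat e$ with $\hat e\le e(K)<2\hat e$. This takes $O(\log\log P)$ nats.

In each case we will find a vector $a_0$ with last entry $1$ and a positive definite matrix $B_0\lesssim B$, both functions of the string, such that

$$a(K)=a_0+(g,0)\quad\text{with}\quad g^*B_0g\lesssim\hat e.\tag{14}$$

Suppose this has been done. Diagonalizing $B$ and $B_0$ simultaneously shows that the ellipsoid in (14) is covered by $\lesssim\det B/\det B_0$ translates of $\{g:g^*Bg\le\hat e\}$. The index of a translate containing $g$ specifies a vector $\hat a$, with last entry $1$, such that $a(K)-\hat a=(g',0)$ and $g'^*Bg'\le\hat e$.

Define $\hat K$ by

$$f^*\hat Kf=|t|^2\hat e+u^*Bu\qquad\text{for }f=t\hat a+(u,0).$$

By (5),

$$f^*Kf=|t|^2e(K)+(u-tg')^*K^\circ(u-tg').$$

The triangle inequality, applied in both directions, gives $\hat K\approx K$. The cost is $\log(\det B/\det B_0)$. It remains to find $a_0$ and $B_0$.

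For (a), take $a_0=a(\hat K_0)$ and $B_0=\hat K_0^\circ$. Then $B_0\lesssim B$. Applying (5) to $\hat K_0$ gives

$$g^*B_0g\le a(K)^*\hat K_0\,a(K)\lesssim a(K)^*K\,a(K)=e(K).$$

For (b), take $a_0=(0,a(\hat K'))$. The trailing block of $K$ is $K_s[i+1,j]\le K'$. Applying (5) to $K$ gives

$$e(K)+g^*K^\circ g=a_0^*Ka_0\le a(\hat K')^*K'\,a(\hat K')\lesssim e(\hat K').$$

Thus $B_0=(\hat e/e(\hat K'))B$ satisfies both $B_0\lesssim B$ and (14). Since $B$ is $s\times s$, the cost is as claimed. ∎

### B. Describing a growing interval

**Lemma 6.** *Let $\nu\ge1$ be an integer, and let $[i,i']$ lie in the stretch, with $i'\ge i+\nu+T-2$. All the matrices*

$$K_T[i,j],\qquad i+\nu+T-2\le j\le i',$$

*can be made known at a total cost of at most*

$$(T-1)\Big(1+\frac{T-1}{\nu}\Big)\log P .$$

*Proof:* Put

$$D_s(j)=\log\det K_s[i,j],\qquad E_s(j)=\log e(K_s[i,j])=D_s(j)-D_{s-1}(j-1).$$

Both are nondecreasing in $j$, with $0\le E_s\le\log P$ and $0\le D_s\le s\log P$. Write $\partial F(j)=F(j)-F(j-1)$.

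For a starting point $j_1\in\{i,\dots,i+\nu-1\}$, let $j_s=j_1+s-1$ and

$$R=\sum_{s=1}^{T-1}\big[(s-1)\,\partial E_s(j_s)+\partial D_s(j_s)\big].$$

The sum of $R$ over the $\nu$ starting points telescopes. It is at most

$$\sum_{s=1}^{T-1}(2s-1)\log P=(T-1)^2\log P.$$

We may therefore choose $j_1$ so that

$$R\le(T-1)^2\,\nu^{-1}\log P.\tag{15}$$

Writing down $j_1$ takes $O(1)$ nats.

*Raising the dimension.* We make $K_s[i,j_s-1]$ and $K_s[i,j_s]$ known for $s=1,\dots,T$ in turn. For $s=1$ they are scalars in $[1,P]$, and rounding them to powers of two takes $O(\log\log P)$ nats.

Suppose that they are known for some $s<T$. Lemma 5(b) makes $K_{s+1}[i,j_s]$ known at cost $s\,(E_s(j_s)-E_{s+1}(j_s))$. The leading block of $K_{s+1}[i,j_s+1]$ is $K_s[i,j_s]$, which is known. Lemma 5(a), with $K_0=K_{s+1}[i,j_s]$, therefore makes $K_{s+1}[i,j_s+1]$ known at cost $\partial D_s(j_s)$.

Sum these costs over $s$ and drop the nonpositive term $-(T-1)E_T(j_{T-1})$. The result is at most

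$$\sum_{s=1}^{T-1}E_s(j_s)+R=D_{T-1}(j_{T-1})+R.\tag{16}$$

*Extending the interval.* Suppose that $K_T[i,j]$ is known for some $j\ge j_T$. The interval $[i,j]$ has at least $T$ positions, so any $T-1$ consecutive positions in it lie in $[i,j-1]$ or in $[i+1,j]$. Hence

$$K_{T-1}[i,j]\approx K_{T-1}[i,j-1]+K_{T-1}[i+1,j].$$

The two summands are the leading and trailing blocks of $K_T[i,j]$, so the left side is known. The left side is also the leading block of $K_T[i,j+1]$. By Lemma 5(a), $K_T[i,j+1]$ can be made known at cost $\partial D_{T-1}(j)$.

These costs, for $j=j_T,\dots,i'-1$, add up to $D_{T-1}(i'-1)-D_{T-1}(j_{T-1})$. Together with (16), the total is at most

$$D_{T-1}(i'-1)+R\le(T-1)\log P+R.$$

The lemma follows from (15) and $j_T\le i+\nu+T-2$. ∎

### C. A group of blocks

Consider $\gamma$ consecutive blocks, where $\nu\triangleq L+T-\gamma T\ge1$. Take the union of their windows as the stretch. The intersection $[i,i'']$ of their windows has $\nu+T-1$ positions.

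If $[\alpha,\beta]$ is one of the windows, then any $T$ consecutive positions in it lie in $[\alpha,i'']$ or in $[i,\beta]$. Thus

$$K_T[\alpha,\beta]\approx K_T[\alpha,i'']+K_T[i,\beta].$$

Lemma 6 makes all the second summands known. Applied to the time-reversed input, it makes all the first summands known, since time reversal only reverses the order of the rows and columns of $K_T$.

Let $\Gamma$ be the combined description. Because it is prefix-free,

$$H(\Gamma)\le2(T-1)\Big(1+\frac{T-1}{\nu}\Big)\mathsf E\log P+O(\mathsf E\log\log P).$$

If $K\approx\hat K$, then the relative entropy between $\mathcal{CN}(0,K)$ and $\mathcal{CN}(0,\hat K)$ is bounded. Summing over the $\gamma$ blocks and the $n_r$ antennas gives $I(X;Y_{\rm group}\mid\Gamma)=O(1)$, and so

$$I(X;Y_{\rm group})\le H(\Gamma)+O(1).$$

By (3) and Jensen's inequality,

$$\Pi\le\frac{2(T-1)}{\gamma T}\Big(1+\frac{T-1}{\nu}\Big).$$

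Finally, choose $\gamma=\lfloor\Delta-\sqrt\Delta\rfloor+1$. Then $\gamma T>L(1-\Delta^{-1/2})$ and $\nu\ge T\sqrt\Delta$. This proves Theorem 3. ∎

## IX. Proof of Theorem 4

We first explain the idea. A window that contains an abrupt change of recurrence typically has full rank, and such a change stays in the windows for about $L$ channel uses. We therefore let the amplitude of one recurrence fall from $\sqrt\rho$ to the noise level, where it can be cut off harmlessly. A second recurrence later rises from the noise level. The receiver reads the first as it leaves the windows and the second as it enters them. Two recurrences are thus delivered in about $L$ channel uses.

We use one antenna at each terminal. Fix integers $d$, $p$, and $q$ with

$$1\le d\le T-1,\qquad p(T-d)\ge d,\qquad q>p.\tag{17}$$

### A. The input

A frame is the union of the windows of $p+q$ consecutive blocks. It has $F=(p+q)T+L-1$ positions, which we number from $0$. Frames repeat with period

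$$T\big(p+q+\lceil(L-1)/T\rceil\big)\ge F,$$

and the input is zero between frames.

For $a=(a_0,\dots,a_{d-1})\in\mathbb C^d$, define $u_t(a)$ by $u_0=1$, $u_1=\dots=u_{d-1}=0$, and

$$u_{t+d}=\sum_{r=0}^{d-1}a_ru_{t+r}.\tag{18}$$

The parameter $a$ ranges over a small closed ball $\mathcal B$ around $a^0=(1,0,\dots,0)$. Put $\theta=\rho^{-1/(2qT)}$ and

$$s_t(a)=\begin{cases}c\sqrt\rho\,\theta^t\,u_t(a),&0\le t<qT,\\0,&\text{otherwise.}\end{cases}$$

A frame carries two independent parameters $a,a'\in\mathcal B$, through the input

$$x_t=s_t(a)+s_{F-1-t}(a').$$

The $u_t$ are bounded on $\mathcal B$ over any finite range of $t$. We can therefore choose the constant $c$ so that $|x_t|^2\le\rho$.

### B. Decoding

The first $p$ windows occupy positions $0,\dots,pT+L-2$. The pulse carrying $a'$ starts at position $F-qT=pT+L-1$, so it does not enter these windows.

Since $\sqrt\rho\,\theta^t\le1$ for $t\ge qT$, the truncation of the first pulse has a bounded effect. Throughout these windows,

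$$x_t=c\sqrt\rho\,\theta^tu_t(a)+O(1).$$

Number the outputs of the first $p$ blocks by $t=0,\dots,pT-1$, and let $b=\lfloor t/T\rfloor$. Let $\mathcal E_\kappa$ be the event that, in these blocks, all taps and noise samples have modulus at most $\kappa$ and all $|G_{b,0}|\ge1/\kappa$. Its probability does not depend on $\rho$ or $a$, and it tends to one as $\kappa\to\infty$.

On $\mathcal E_\kappa$, with implied constants that may depend on $\kappa$,

$$\frac{Y_t}{c\sqrt\rho\,\theta^t}=v_t+O(\delta),\qquad v_t\triangleq\sum_{j=0}^{L-1}G_{b,j}\,\theta^ju_{t+j},\qquad\delta\triangleq\rho^{-(1-p/q)/2}.$$

If $t$ and $t+d$ lie in the same block, then (18) gives

$$v_{t+d}=\sum_{r=0}^{d-1}a_rv_{t+r}.\tag{19}$$

This applies to $t=bT+i$ with $0\le b<p$ and $0\le i<T-d$. We have $bT+i\equiv b(T-d)+i\pmod d$, so by (17) these values of $t$ cover all residues modulo $d$. Choose $t_1,\dots,t_d$ among them with distinct residues.

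At $a=a^0$, the sequence $u_t$ is the indicator of the multiples of $d$. The matrix

$$U(a)=\big(u_{t_l+r}(a)\big)_{1\le l\le d,\ 0\le r<d}$$

is therefore a permutation matrix at $a^0$. We choose $\mathcal B$ so small that $U(a)$ has a bounded inverse on $\mathcal B$.

The $d$ equations (19) with $t=t_1,\dots,t_d$ have the matrix

$$(v_{t_l+r})_{l,r}=\operatorname{diag}\big(G_{\lfloor t_l/T\rfloor,0}\big)\,U(a)+O(\theta).$$

Both $\theta$ and $\delta$ tend to zero as $\rho\to\infty$. On $\mathcal E_\kappa$ and for large $\rho$, this matrix and its noisy version thus have bounded inverses. Solving the noisy system gives $a$ to within $O(\delta)$. By Lemma 3,

$$I(a;Y)\ge d\,(1-p/q)\log\rho-o(\log\rho).$$

Reversing time maps the frame to itself, exchanges $a$ and $a'$, and reverses the order of the taps. The same bound therefore holds for $a'$, using the last $p$ blocks. All parameters are independent, so the bounds add, and

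$$\Pi\ge\frac{2d\,(1-p/q)}{T\big(p+q+\lceil(L-1)/T\rceil\big)}.\tag{20}$$

### C. Choosing the parameters

For $p\ge2$, take $q=p^2$ and $d=T-\lceil T/(p+1)\rceil$. Then (17) holds, and

$$d\ge T-\frac{T+p}{p+1}=\frac{p}{p+1}\,(T-1).$$

The denominator of (20) is at most $L+(p^2+p+1)T$. Substituting these bounds into (20) proves Theorem 4. ∎

## X. Conclusion

For the single-antenna frequency-selective block-fading channel, we have shown that training attains the capacity pre-log exactly when $2L\le T+1$. Beyond that point it is better to encode information in a recurrence that the channel preserves. For long channels, the pre-log is asymptotic to $2(T-1)/L$, and additional antennas do not change this leading term.

The exact pre-log for a given $L\ge\lfloor T/2\rfloor+2$ remains open. Our results are also asymptotic in the SNR, and the proofs do not indicate at what SNR the new schemes overtake training.

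## References

[1] T. L. Marzetta and B. M. Hochwald, "Capacity of a mobile multiple-antenna communication link in Rayleigh flat fading," *IEEE Trans. Inf. Theory*, vol. 45, no. 1, pp. 139–157, 1999.

[2] L. Zheng and D. N. C. Tse, "Communication on the Grassmann manifold: A geometric approach to the noncoherent multiple-antenna channel," *IEEE Trans. Inf. Theory*, vol. 48, no. 2, pp. 359–383, 2002.

[3] Y. Liang and V. V. Veeravalli, "Capacity of noncoherent time-selective Rayleigh-fading channels," *IEEE Trans. Inf. Theory*, vol. 50, no. 12, pp. 3095–3110, 2004.

[4] H. Vikalo, B. Hassibi, B. Hochwald, and T. Kailath, "On the capacity of frequency-selective channels in training-based transmission schemes," *IEEE Trans. Signal Process.*, vol. 52, no. 9, pp. 2572–2583, 2004.

[5] A. P. Kannu and P. Schniter, "On the spectral efficiency of noncoherent doubly selective block-fading channels," *IEEE Trans. Inf. Theory*, vol. 56, no. 6, pp. 2829–2844, 2010.

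[6] G. Durisi and H. Bölcskei, "High-SNR capacity of wireless communication channels in the noncoherent setting: A primer," arXiv:1105.1246, 2011.

[7] T. Koch and A. Lapidoth, "On multipath fading channels at high SNR," *IEEE Trans. Inf. Theory*, vol. 56, no. 12, pp. 5945–5957, 2010.

[8] P. Walk, P. Jung, and B. Hassibi, "MOCZ for blind short-packet communication: Basic principles," *IEEE Trans. Wireless Commun.*, vol. 18, no. 11, pp. 5080–5097, 2019.

[9] A. Lapidoth, "On the high-SNR capacity of noncoherent networks," *IEEE Trans. Inf. Theory*, vol. 51, no. 9, pp. 3025–3036, 2005.

[10] T. Koch and G. Kramer, "On noncoherent fading relay channels at high signal-to-noise ratio," arXiv:1108.2187, 2011.

[11] L. Gruson and C. Peskine, "Courbes de l'espace projectif: variétés de sécantes," in *Enumerative Geometry and Classical Algebraic Geometry*, Progr. Math., vol. 24. Birkhäuser, 1982, pp. 1–31.

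[12] A. Conca, "Straightening law and powers of determinantal ideals of Hankel matrices," *Adv. Math.*, vol. 138, pp. 263–292, 1998.

[13] G. Koliander, E. Riegler, G. Durisi, and F. Hlawatsch, "Degrees of freedom of generic block-fading MIMO channels without a priori channel state information," *IEEE Trans. Inf. Theory*, vol. 60, no. 12, pp. 7760–7781, 2014.
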